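\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\GWidth}{GWidth}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\RR}{RR}

\begin{document}

\title{Symplectic balls in multiplicity free spaces\\ from lattice points in the Kirwan polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
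\maketitle

\begin{abstract}
Biran conjectured that a closed symplectic manifold with integral symplectic class has Gromov width at least $1$. The known bounds that depend only on the dimension come from Seshadri constants, and so require a K\"ahler structure. Multiplicity free spaces need not admit an invariant one.

We prove that every compact multiplicity free space of dimension $2n$ with integral symplectic class has Gromov width at least $\frac16 n^{-7/2}$. We prove the sharp bound $1$ when the fibers of the moment map over the vertices of the Kirwan polytope have trivial first homology, as in Woodward's non-K\"ahler example. The group and the principal isotropy subgroup are arbitrary. The main step is to show that the Kirwan polytope cannot be thin, although its vertices can have arbitrarily large denominators.
\end{abstract}

\noindent\emph{Keywords:} Gromov width, multiplicity free spaces, spherical varieties

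\tableofcontents

\section{Introduction}

The size of a Darboux chart is limited by the global geometry of a symplectic manifold, and it is natural to ask how much of that size is guaranteed by the periods of the symplectic form. Write $B(c)=\{z\in\C^n \mid \pi|z|^2<c\}$. The \emph{Gromov width} $\GWidth(M,\omega)$ of a symplectic manifold of dimension $2n$ is the supremum of those $c$ for which $B(c)$ admits a symplectic embedding into $M$. Call $(M,\omega)$ \emph{integral} if $[\omega]$ lifts to $H^2(M;\Z)$. Biran's conjecture \cite{Bi} asserts that
\begin{equation}\label{eq:biran}
\GWidth(M,\omega)\geq 1
\end{equation}
for every closed integral symplectic manifold. Equality holds for $\C P^n$ with lines of area $1$.

For a polarized projective manifold, the Gromov width is at least the Seshadri constant at any point \cite{MP}, \cite[Theorem 5.1.22]{La}. This gives \eqref{eq:biran} for projective surfaces \cite{EL}, and it gives the bound $1/n$ in complex dimension $n$ \cite{EKL}. Much less is known without a K\"ahler structure. Karshon and Tolman proved \eqref{eq:biran} in the presence of a Hamiltonian circle action with a fixed point at which all weights equal $1$ \cite[Proposition 2.11]{KT}.

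Let $K$ be a compact connected Lie group. A connected Hamiltonian $K$-manifold $(M,\omega,\mu)$ is \emph{multiplicity free} if all of its non-empty reduced spaces are points. A compact multiplicity free space is determined by its Kirwan polytope $P$ and a lattice $\Lambda$ parallel to $P$ \cite{Kn}. If it has an invariant compatible complex structure, then it is a projective spherical variety. Ample line bundles on such a variety are globally generated \cite{Br2}, so \eqref{eq:biran} holds. Woodward showed that such a complex structure need not exist \cite{Wo}; see \cite{CPV} for a criterion. Our main result applies whether or not it exists.

\begin{theorem}\label{thm:main}
Let $(M,\omega,\mu)$ be a compact integral multiplicity free space of dimension $2n>0$.
\begin{enumerate}[(1)]
\item One has $\GWidth(M,\omega)\geq \dfrac{1}{6\,n^{7/2}}$.
\item If $H_1(\mu^{-1}(a);\Z)=0$ for every vertex $a$ of $P$, then $\GWidth(M,\omega)\geq 1$. More generally, if a positive integer $N$ annihilates all of these groups, then $\GWidth(M,\omega)\geq 1/N$.
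\end{enumerate}
\end{theorem}

When $K$ is a torus, $P$ is a translate of a lattice polytope. For non-abelian $K$ the vertices of $P$ are only rational. Their denominators are unbounded already for $K=\mathrm{U}(2)$, where the fiber over a vertex can be a lens space. Part (1) rests on the fact that $P$ is nevertheless not thin. Its \emph{lattice width} is
\[
\width(P)=\min_{0\neq u\in\Lambda^*}\ \max_{p,p'\in P} u(p-p'),\qquad \Lambda^*=\operatorname{Hom}(\Lambda,\Z).
\]

\begin{theorem}\label{thm:width}
Let $(M,\omega,\mu)$ be a compact integral multiplicity free space of dimension $2n$ with $\dim P>0$. Then
\[
\width(P)\geq \frac{1}{3n(n+1)}.
\]
\end{theorem}

The balls are supplied by the next theorem, in which no rationality is assumed. Our normalization is such that the sphere of a simple root $\alpha$ in the coadjoint orbit $\mathcal O_\lambda$ has area $\langle\lambda,\alpha^\vee\rangle$.

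\begin{theorem}\label{thm:ball}
Let $(M,\omega,\mu)$ be a compact multiplicity free space of positive dimension, let $r=\dim P$, and let $c>0$. Assume that:
\begin{enumerate}[(a)]
\item there are linearly independent $v_1,\dots,v_r\in\Lambda$ and points $p_i\in P$ with $p_i+cv_i\in P$;
\item $\max_{p\in P}\langle p,\alpha^\vee\rangle\geq c$ for every simple coroot $\alpha^\vee$ that does not vanish on $P$.
\end{enumerate}
Then $\GWidth(M,\omega)\geq c$.
\end{theorem}

Large action-angle charts on multiplicity free spaces were constructed by Alekseev, Hoffman, Lane and Li \cite{AHLL} when the principal isotropy subgroup lies in a maximal torus. Dense ones were constructed in general by Hoffman and Lane \cite{HL}. Both papers apply their charts to the Gromov width of coadjoint orbits. This is the case $r=0$ of Theorem~\ref{thm:ball}, where our bound meets the upper bound of Caviedes Castro \cite{CC}. It was obtained in \cite{FLP} for rational orbits and in \cite{AHLL} for regular orbits. The proof below treats all orbits at once. For toric manifolds, bounds of the type (a) and their relation to lattice width are found in \cite{It,AI,AHN}.

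Theorem~\ref{thm:main} falls short of Biran's conjecture for multiplicity free spaces. We do not obtain the constant $1$ for spaces that have no invariant K\"ahler structure and also fail the hypothesis of part (2), apart from those covered by Corollary~\ref{cor:span}. Example~\ref{ex:matrices} shows that Theorem~\ref{thm:ball} alone cannot give a bound independent of $n$.

\subsection{Methods}

\subsubsection{A K\"ahler model for the open stratum}
The part of $M$ lying over the relative interior of $P$ is always K\"ahler. It is a bundle of complex tori over a flag variety. Each segment in (a) and each coroot in (b) gives an explicit plurisubharmonic function on this bundle, and their maximum has an isolated logarithmic pole of weight $c$. The passage from such a pole to a ball is familiar from the theory of Seshadri constants \cite{MP,La,WN}. We carry it out with compact support, so that no complex structure is needed over the boundary of $P$.

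\subsubsection{An interior lattice point}
The Riemann--Roch number of the $k$th power of a prequantum line bundle is a polynomial of degree $n$ in $k$. Since quantization commutes with reduction, it also counts the lattice points in the $k$th dilate of a polytope lying over $P$. The polynomial cannot vanish at all of $-1,\dots,-(n+1)$. This classical observation about Hilbert polynomials, combined with Ehrhart reciprocity, puts a lattice point in the interior of $kP$ for some $k\leq n+1$.

\subsubsection{Distance to the supporting hyperplanes}
A rational polytope with an interior lattice point may still be arbitrarily thin. To exclude this we use the smoothness of $M$ over the vertices of $P$. The denominator of a vertex comes from a finite group that acts freely on a cover of the local model. This group preserves a volume form on the closed orbit up to sign. Contracting the volume form with vector fields from a Borel subalgebra, as in Brion's construction of the anticanonical divisor \cite{Br3}, gives a function whose weight has denominator at most $2$ and whose zeros have bounded order. This function keeps interior lattice points away from every supporting hyperplane.

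\subsection{Structure of the paper}
Section~\ref{sec:background} fixes conventions and states the results that we quote. Section~\ref{sec:integral} studies the Kirwan polytope of an integral space and proves Theorem~\ref{thm:width}. Section~\ref{sec:balls} proves Theorem~\ref{thm:ball}, and can be read independently of Section~\ref{sec:integral}. Section~\ref{sec:applications} deduces Theorem~\ref{thm:main} and gives two examples.

\section{Background}\label{sec:background}

The statements of this section that matter most are the local structure theorem, Theorem~\ref{thm:local}, and the multiplicity formula, Theorem~\ref{thm:QR}.

\subsection{Lie theory}
Fix a maximal torus $T\subset K$ and a positive Weyl chamber $\ttt_+^*$. We view the character lattice $X^*(T)$ as a subset of $\ttt^*$ by the rule $\exp(\xi)^\lambda=e^{2\pi\sqrt{-1}\langle\lambda,\xi\rangle}$. A character of a connected subgroup containing $T$ is identified with its restriction to $T$. The irreducible module of highest weight $\lambda$ is $V_\lambda$. Passing to a finite cover of $K$ changes none of the statements above, so we assume that $K$ is the product of a torus and a simply connected group. The identity component of a group $H$ is $H^\circ$, and the relative interior of a polytope $P$ is $\mathring P$.

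Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, so that lines have area $1$ for the Fubini--Study form $dd^c\log\|z\|^2$. We fix the sign of moment maps so that the Fubini--Study moment map of $\mathbb P(V_\lambda^*)$ sends the lowest weight line to $\lambda$.

\subsection{Multiplicity free spaces}
Let $(M,\omega,\mu)$ be a compact multiplicity free space and let $P=\mu(M)\cap\ttt_+^*$. Each fiber $\mu^{-1}(a)$, $a\in P$, is one orbit of the coadjoint stabilizer $K_a$. Let $L$ be the centralizer of $P$ in $K$. The set $\mu^{-1}(\mathring P)$ is connected, all of its points have the same stabilizer $L_0$, and $L/L_0$ is a torus \cite[Section 2]{Kn}. The group $L_0$ is the \emph{principal isotropy subgroup}, and
\[
\Lambda=\operatorname{Hom}(L/L_0,S^1)\subset X^*(T)
\]
is a lattice whose real span $\Lambda_\R$ is the direction space of $P$.

The same notions apply to \emph{convex} multiplicity free spaces. These are the possibly non-compact ones for which $P$ is convex and the map $M\to P$ induced by $\mu$ is proper.

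\begin{theorem}[{\cite[Theorem 10.2]{Kn}}]\label{thm:knop}
Two convex multiplicity free spaces with the same set $P$ and the same principal isotropy subgroup are isomorphic as Hamiltonian $K$-manifolds.
\end{theorem}

A smooth affine variety $Z$ with an action of a connected reductive group is \emph{spherical} if a Borel subgroup has a dense orbit in it. By an \emph{eigenfunction} we mean a non-zero eigenvector of the Borel subgroup in $\C[Z]$. On a spherical variety an eigenfunction is determined up to scale by its weight, and these weights form the \emph{weight monoid} of $Z$. The following is due to Brion \cite{Br1} and Sjamaar \cite{Sj}; we use the formulation in \cite[Section 2]{Kn}.

\begin{theorem}\label{thm:local}
\begin{enumerate}[(i)]
\item A smooth affine spherical variety, with the form induced by a closed equivariant embedding into a unitary module, is multiplicity free. The set $P$ attached to it is a convex cone $C$. If $\Lambda$ is its lattice, then its weight monoid is $C\cap\Lambda$.
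\item Let $M$ be as above, let $a\in P$, $x\in\mu^{-1}(a)$ and $H=K_x$. There is a unitary $H$-module $V$ such that
\[
Z=K_a^\C\times_{H^\C}V
\]
is spherical, and a neighborhood of $K_a/H$ in $Z$ is isomorphic to a neighborhood of $\mu^{-1}(a)$ in the symplectic cross-section at $a$, with moment map $\mu-a$. The cone of $Z$ is $C_a=\R_{\geq0}(P-a)$, and its lattice is $\Lambda$.
\end{enumerate}
\end{theorem}

\subsection{Prequantization}
Suppose that $M$ is integral, and choose a prequantum line bundle $\LL$. Add a central constant to $\mu$ so that its central part vanishes at some fixed point of the central torus. Then Kostant's formula lifts the action of $K$ to $\LL$. We assume this normalization whenever $M$ is integral. The stabilizer $K_x$ acts on $\LL_x$ by a character $\chi_x$, whose differential is the restriction of $\mu(x)$.

The equivariant Riemann--Roch index $\RR(M,\LL^k)$ is a virtual $K$-module. Its dimension
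\[
q(k)=\int_M e^{k[\omega]}\operatorname{Td}(M)
\]
is a polynomial of degree exactly $n$. The theorem of Meinrenken and Sjamaar expresses its multiplicities as Riemann--Roch numbers of reduced spaces, at singular as well as regular values. When the reduced spaces are points, it reads as follows.

\begin{theorem}[{\cite[Section 2]{MS}}]\label{thm:QR}
Let $k\geq1$ and let $\lambda$ be a dominant weight. The multiplicity of $V_\lambda$ in $\RR(M,\LL^k)$ is $1$ if $\lambda\in kP$ and $\chi_x^k=\lambda|_{K_x}$ for $x\in\mu^{-1}(\lambda/k)$. Otherwise it is $0$.
\end{theorem}

\subsection{Lattice points}
We need three facts about polyhedra.

\begin{enumerate}[(P1)]
\item \emph{String cones} \cite{Li,BZ}. Let $\ell$ be the number of positive roots. There is a rational polyhedral cone $\mathcal C\subset\ttt^*\times\R^\ell$ which projects onto $\ttt_+^*$ with bounded fibers, such that the fiber over a dominant weight $\lambda$ contains exactly $\dim V_\lambda$ points of $\Z^\ell$.
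\item \emph{Ehrhart--Macdonald reciprocity} \cite[Chapters 3 and 4]{BR}. For a rational polytope $\triangle$, the number of lattice points in $k\triangle$, $k\geq1$, is a quasi-polynomial in $k$. Up to sign, its value at $-k$ is the number of lattice points in $k\mathring\triangle$.
\item \emph{Transference.} Let $P$ be a polytope of dimension $r\geq1$ with direction space $\Lambda_\R$. There are linearly independent $v_1,\dots,v_r\in\Lambda$ such that $r^{-3/2}\width(P)\,v_i\in P-P$ for all $i$.
\end{enumerate}

For (P3), recall Banaszczyk's inequality $\lambda_r(\Lambda)\lambda_1(\Lambda^*)\leq r$ between Euclidean successive minima \cite{Ba}. By John's theorem, it holds with $r^{3/2}$ in place of $r$ for an arbitrary norm and its dual. For the norm with unit ball $P-P$, one has $\lambda_1(\Lambda^*)=\width(P)$.

\section{The Kirwan polytope of an integral space}\label{sec:integral}

Throughout this section $M$ is compact, integral and multiplicity free, of dimension $2n>0$. The key results are Proposition~\ref{prop:interior}, which produces an interior lattice point, and Proposition~\ref{prop:distance}, which bounds its distance to the supporting hyperplanes.

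\subsection{The affine lattice}
Since $\mu^{-1}(\mathring P)$ is connected, the character $\chi_y$ of $L_0$ is the same for all $y\in\mu^{-1}(\mathring P)$. It is trivial on the connected semisimple group $[L,L]\subset L_0$, so it is a character of a closed subgroup of the torus $L/[L,L]$. Extend it to a character $\lambda_*$ of $L$. For $y\in\mu^{-1}(\mathring P)$, the functional $\mu(y)-\lambda_*$ vanishes on the Lie algebra of $L_0$. Hence
\[
P\subset\lambda_*+\Lambda_\R.
\]
The \emph{lattice points of level $k$} are the elements of $k\lambda_*+\Lambda$.

\begin{lemma}\label{lem:rational}
Every vertex $a$ of $P$ lies in $X^*(T)\otimes\Q$.
\end{lemma}

\begin{proof}
Use the notation of Theorem~\ref{thm:local}. If a character of $K_a$ is trivial on $H^\circ$, then some power of it is trivial on $H$ and defines an invertible eigenfunction on $Z$. The cone $C_a$ contains no line, so the character is trivial. Thus restriction $X^*(K_a)\to X^*(H^\circ)$ is injective. Now $a$ lies in $X^*(K_a)\otimes\R$ and restricts to the lattice element $\chi_x|_{H^\circ}$. It is therefore rational.
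\end{proof}

\subsection{A finite cover of the local model}\label{sec:cover}
Let $a\in P$ be a rational point. Choose $y\in\mu^{-1}(\mathring P)$ in a $K_a$-invariant tubular neighborhood of $\mu^{-1}(a)$ in the cross-section, and let $x\in\mu^{-1}(a)$ be its projection. Then $L_0=K_y$ is contained in $H=K_x$ and fixes the segment from $y$ to $x$. It follows that
\begin{equation}\label{eq:chi}
\chi_x|_{L_0}=\lambda_*|_{L_0}.
\end{equation}
Choose a connected finite cover $K'\to K_a$ on which $a$ is a character. Let $H'$, $L'$ and $L_0'$ be the preimages of $H$, $L$ and $L_0$. Put $G'=(K')^\C$, and let $B'$ be its positive Borel subgroup. Define
\[
\Gamma=H'/H'^\circ,\qquad \widetilde O=G'/(H'^\circ)^\C,\qquad \widetilde Z=G'\times_{(H'^\circ)^\C}V.
\]
The finite group $\Gamma$ acts freely on $\widetilde O$ and $\widetilde Z$, commuting with $G'$, and $\widetilde Z/\Gamma=Z$. The projection $\widetilde Z\to\widetilde O$ is an equivariant vector bundle, and we regard $\C[\widetilde O]$ as a subring of $\C[\widetilde Z]$. Let $\widetilde\Lambda\supset\Lambda$ be the lattice of characters of $L'$ that are trivial on $L_0'\cap H'^\circ$.

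\begin{lemma}\label{lem:cover}
\begin{enumerate}[(i)]
\item The variety $\widetilde Z$ is spherical, with weight monoid $C_a\cap\widetilde\Lambda$.
\item The group $\Gamma$ is abelian and acts on each eigenfunction by a character. This defines an isomorphism $\widetilde\Lambda/\Lambda\cong\operatorname{Hom}(\Gamma,S^1)$. Every character of $\Gamma$ is afforded by an eigenfunction in $\C[\widetilde O]$.
\item $H=H^\circ L_0$.
\item $a-\lambda_*\in\widetilde\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The variety $\widetilde Z$ is a connected finite cover of $Z$, so it has a dense $B'$-orbit. By the symplectic slice theorem, a neighborhood of $K'/H'^\circ$ in $\widetilde Z$ covers the chosen neighborhood of $\mu^{-1}(a)$ as a Hamiltonian manifold. Hence the cone of $\widetilde Z$ is $C_a$. Its principal isotropy subgroup is the stabilizer of a lift of $y$, which is $L_0'\cap H'^\circ$. Now apply Theorem~\ref{thm:local}(i).

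(ii) Eigenfunctions are unique up to scale, so $\Gamma$ acts on each of them by a character. This gives a homomorphism $\widetilde\Lambda\to\operatorname{Hom}(\Gamma,S^1)$. Every element of $\widetilde\Lambda$ is congruent modulo $\Lambda$ to an element of $C_a$, and the $\Gamma$-invariant eigenfunctions are those of $Z$. So the kernel is $\Lambda$.

Since $\Gamma$ acts freely on the affine variety $\widetilde O$, every irreducible representation of $\Gamma$ occurs in $\C[\widetilde O]$. Its isotypic component is $G'$-stable, and so contains an eigenfunction. Therefore all irreducible representations of $\Gamma$ are characters, and all of them are afforded by eigenfunctions in $\C[\widetilde O]$.

(iii) The group $L_0'/(L_0'\cap H'^\circ)$ is a finite subgroup of the torus $L'/(L_0'\cap H'^\circ)$, and its character group is $\widetilde\Lambda/\Lambda$. By (ii) it has order $|\Gamma|$, so its inclusion into $\Gamma$ is onto.

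(iv) The characters $a$ and $\chi_x$ of $H'$ have the same differential, so they agree on $H'^\circ$. Combine this with \eqref{eq:chi}.
\end{proof}

\subsection{An interior lattice point}

\begin{proposition}\label{prop:interior}
For some $k\in\{1,\dots,n+1\}$, the set $k\mathring P$ contains a lattice point of level $k$.
\end{proposition}

\begin{proof}
Let $k\geq1$ and let $\lambda\in kP$ be a weight. Apply Section~\ref{sec:cover} to $a=\lambda/k$. The characters $\chi_x^k$ and $\lambda$ agree on $H^\circ$. By Lemma~\ref{lem:cover}(iii), they agree on $H$ if and only if they agree on $L_0$. By \eqref{eq:chi}, this means that $\lambda\in k\lambda_*+\Lambda$. Theorem~\ref{thm:QR} now gives
\[
q(k)=\sum_{\lambda\in kP\cap(k\lambda_*+\Lambda)}\dim V_\lambda,\qquad k\geq1.
\]
Consider
\[
\triangle_M=\{(v,s)\in\Lambda_\R\times\R^\ell \mid \lambda_*+v\in P,\ (\lambda_*+v,s)\in\mathcal C\}.
\]
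This is a rational polytope by Lemma~\ref{lem:rational}. By (P1), $k\triangle_M$ contains exactly $q(k)$ points of $\Lambda\times\Z^\ell$. So the Ehrhart quasi-polynomial of $\triangle_M$ is the polynomial $q$.

Since $q$ has degree $n$, one of $q(-1),\dots,q(-n-1)$ is non-zero. By (P2), there is a lattice point $(v,s)\in k\mathring\triangle_M$ with $k\leq n+1$. The projection of $\triangle_M$ onto $P-\lambda_*$ preserves relative interiors, so $k\lambda_*+v\in k\mathring P$.
\end{proof}

\subsection{Distance to the supporting hyperplanes}
We keep the notation of Section~\ref{sec:cover}, and put $d=\dim_\C\widetilde O\leq n$.

\begin{lemma}\label{lem:jacobian}
There is an eigenfunction $g\in\C[\widetilde O]$, of weight $\eta$, such that:
\begin{enumerate}[(i)]
\item $2\eta\in\Lambda$;
\item $g$ vanishes along every $B'$-stable prime divisor of $\widetilde O$;
\item $g$ vanishes to order at most $3n$ along every prime divisor of $\widetilde O$.
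\end{enumerate}
\end{lemma}

\begin{proof}
The compact group $H'$ acts on the real vector space $\kk'/\mathfrak h'$ with determinant $\pm1$. Hence $\widetilde O$ carries a nowhere vanishing $G'$-invariant algebraic volume form $\nu$, and $\Gamma$ multiplies $\nu$ by signs. Evaluating $\nu$ on fundamental vector fields gives a $B'$-equivariant linear map
\[
\textstyle\bigwedge^d\mathfrak b'\to\C[\widetilde O],\qquad X_1\wedge\dots\wedge X_d\mapsto\nu(\underline X_1,\dots,\underline X_d).
\]
It is non-zero, because $B'$ has an open orbit in $\widetilde O$. Its image therefore contains an eigenfunction $g$. The weight $\eta$ of $g$ is a weight of $\bigwedge^d\mathfrak b'$, so it is a sum of at most $d$ positive roots. In particular,
\begin{equation}\label{eq:eta}
\langle\eta,\alpha^\vee\rangle\leq3n\qquad\text{for every simple root $\alpha$ of $G'$.}
\end{equation}

The fundamental vector fields are $\Gamma$-invariant, so $g^2$ is $\Gamma$-invariant. This proves (i). The vector fields of $\mathfrak b'$ are tangent to any $B'$-stable divisor, which has dimension $d-1$. This proves (ii).

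For (iii), let $D$ be a component of the divisor of $g$. It is $B'$-stable, but it is not $G'$-stable since $\widetilde O$ is homogeneous. So there is a simple root $\alpha$ whose minimal parabolic subgroup $Q_\alpha$ moves $D$. Then $Q_\alpha D$ is dense, and we may choose $z\in D$ such that $g$ does not vanish identically on $Q_\alpha z$.

Let $u_{-\alpha}(t)$ parametrize the root subgroup of $-\alpha$. The set $B'u_{-\alpha}(\C)$ is dense in $Q_\alpha$, so $t\mapsto g(u_{-\alpha}(t)z)$ is a non-zero polynomial. Its degree is at most $\langle\eta,\alpha^\vee\rangle$, because $g$ is a highest weight vector. Its order of vanishing at $t=0$ is at least the order of $g$ along $D$. Now use \eqref{eq:eta}.
\end{proof}

\begin{proposition}\label{prop:distance}
Let $\lambda\in k\mathring P$ be a lattice point of level $k\geq1$. Let $0\neq u\in\Lambda^*$, and let $a$ be a vertex of $P$ such that $u\geq0$ on $C_a$. Then
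\[
u(\lambda-ka)\geq\frac1{6n}.
\]
\end{proposition}

\begin{proof}
Put $\delta=\lambda-ka$. It lies in the interior of the cone $C_a\subset\Lambda_\R$, so $u(\delta)>0$. By Lemma~\ref{lem:cover}(iv),
\[
\delta=(\lambda-k\lambda_*)-k(a-\lambda_*)\in\widetilde\Lambda.
\]
Hence $\delta$ is the weight of an eigenfunction $f\in\C[\widetilde Z]$. By Lemma~\ref{lem:cover}(ii), there is an eigenfunction $g'\in\C[\widetilde O]$ whose weight $\eta'$ satisfies $\delta+\eta'\in\Lambda$. Note that $u(\eta')\geq0$. If $u(\eta')=0$, then $u(\delta)$ is a positive integer and we are done.

Suppose that $u(\eta')>0$, and let $g$ and $\eta$ be as in Lemma~\ref{lem:jacobian}. By part (ii) of that lemma, $g^s/g'$ is regular for large $s$. Thus $s\eta-\eta'\in C_a$, and $u(\eta)>0$. By part (i),
\[
u(\eta)\geq\tfrac12.
\]
Since $\delta$ is interior to $C_a$, the weight $s\delta-\eta$ lies in $C_a\cap\widetilde\Lambda$ for large $s$. So $g$ divides $f^s$, and $f$ vanishes wherever $g$ does. The projection $\widetilde Z\to\widetilde O$ is smooth, so the bound of part (iii) holds for $g$ on $\widetilde Z$ as well. Therefore $f^{3n}/g$ is regular on $\widetilde Z$, which means that $3n\delta-\eta\in C_a$. We conclude that $3n\,u(\delta)\geq u(\eta)\geq\frac12$.
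\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Take $k\leq n+1$ and $\lambda\in k\mathring P$ as in Proposition~\ref{prop:interior}. Given $0\neq u\in\Lambda^*$, choose vertices $a$ and $b$ with $u\geq0$ on $C_a$ and $u\leq0$ on $C_b$. Apply Proposition~\ref{prop:distance} to $(u,a)$ and to $(-u,b)$. This gives
\[
k\,u(b-a)=u(kb-\lambda)+u(\lambda-ka)\geq\frac1{3n}.\qedhere
\]
\end{proof}

\section{Main Results: Construction of symplectic balls}\label{sec:balls}

In this section $\omega$ need not be integral.

\subsection{From a logarithmic pole to a ball}
A function $\psi$ on a K\"ahler manifold $(Y,\Omega)$ is \emph{$\Omega$-plurisubharmonic} if its sum with each local potential of $\Omega$ is plurisubharmonic. The following is a compactly supported version of a standard gluing argument; compare \cite{WN}.

\begin{lemma}\label{lem:glue}
Let $(Y,\Omega)$ be a K\"ahler manifold. Let $\psi_1,\dots,\psi_s\colon Y\to[-\infty,\infty)$ be continuous $\Omega$-plurisubharmonic functions, each smooth where it is finite, and put $\psi=\max_i\psi_i$. Assume that every set $\{\psi\geq C\}$, $C\in\R$, is compact. Assume also that
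\[
\psi=c\log|w|^2+O(1)
\]
in some holomorphic chart $w$ centered at a point of $Y$, where $c>0$. Then $\GWidth(Y,\Omega)\geq c$.
\end{lemma}

\begin{proof}
Fix $0<c'<c$, a number $\tau$ with $c'/c<\tau<1$, and $R>0$. Rescale the chart so that the estimate holds on $\{|w|\leq1\}$, and write $\Omega=dd^c\varphi$ there. For $0<\varepsilon\leq1$, consider on this chart the function
\[
\gamma_\varepsilon=c'\log(|w|^2+\varepsilon^2)-\varphi-C_1.
\]
Choose $C_1$, independent of $\varepsilon$, so that $\gamma_\varepsilon<\tau\psi-1$ on $\{\frac12\leq|w|\leq1\}$. On $U_\varepsilon=\{|w|<R\varepsilon\}$ we have
\[
\gamma_\varepsilon\geq c'\log\varepsilon^2-O(1),\qquad\tau\psi\leq\tau c\log\varepsilon^2+O(1),
\]
with constants independent of $\varepsilon$. Since $c'<\tau c$, we may fix $\varepsilon<1/(2R)$ so small that $\gamma_\varepsilon>\tau\psi+1$ on $U_\varepsilon$. Finally, choose $C_2$ so that $\gamma_\varepsilon>-C_2+1$ on $U_\varepsilon$.

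Let $F$ be the regularized maximum \cite[Chapter I, Lemma 5.18]{De} of
\[
\tau\psi_1,\ \dots,\ \tau\psi_s,\ \gamma_\varepsilon,\ -C_2,
\]
chosen to ignore any entry that lies more than $1$ below the largest. We omit $\gamma_\varepsilon$ outside the chart. Each entry is smooth and strictly $\Omega$-plurisubharmonic wherever it is not ignored. So $F$ is smooth, and $\Omega'=\Omega+dd^cF$ is K\"ahler.

The function $F$ is constant outside a compact set. Moser's argument, applied to $\Omega+t\,dd^cF$, shows that $(Y,\Omega')$ and $(Y,\Omega)$ are symplectomorphic. On $U_\varepsilon$ we have $\Omega'=c'\,dd^c\log(|w|^2+\varepsilon^2)$, and this Fubini--Study ball is symplectomorphic to $B\big(c'R^2/(1+R^2)\big)$. Let $R\to\infty$ and $c'\to c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}

\noindent\textbf{Step 1 (the complex manifold):}
Let $\alpha_j$, $j\in J$, be the simple roots whose coroots do not vanish on $P$. Their fundamental weights $\varpi_j$, together with a basis of characters of the central torus, form a basis $\varpi_1,\dots,\varpi_m$ of the character lattice of $L$. We use this basis to regard $P$ as a subset of $\R^m$ and $\Lambda$ as a subgroup of $\Z^m$. For $j\in J$, the $j$th coordinate is $\langle\,\cdot\,,\alpha_j^\vee\rangle$, and it is positive on $\mathring P$.

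Give $E_j=V_{\varpi_j}^*$ an invariant Hermitian norm, and let $e_j$ be a unit lowest weight vector. The orbit
\[
\widehat Y=K^\C\cdot(e_1,\dots,e_m)\subset\prod_{j=1}^m(E_j\setminus0)
\]
is a principal $(\C^\times)^m$-bundle over the flag variety $K/L\subset\prod_{j\in J}\mathbb P(E_j)$. Let $S\subset(\C^\times)^m$ be the common kernel of the characters in $\Lambda$, and put $Y=\widehat Y/S$. The functions $x_j=\log\|z_j\|^2$ define a map $x\colon\widehat Y\to\R^m$. It descends to a proper map $Y\to\R^m/\Lambda_\R^\perp$ whose fibers are the $K$-orbits. The stabilizer in $K$ of a point of $Y$ over the base point of $K/L$ is $L_0$.

\medskip
\noindent\textbf{Step 2 (the K\"ahler form):}
Define
\[
\Phi(x)=\log\sum_{a\text{ a vertex of }P}e^{\langle a,x\rangle}.
\]
Its Hessian is positive semidefinite with kernel $\Lambda_\R^\perp$, and its gradient induces a diffeomorphism $\R^m/\Lambda_\R^\perp\to\mathring P$. For $p\in\mathring P$, the function $\Phi(x)-\langle p,x\rangle$ descends to $Y$ and tends to $+\infty$ at infinity. Each form $dd^cx_j$ is pulled back from $K/L$, and is zero for $j\notin J$. Hence
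\[
dd^c\Phi(x)=\sum_j\partial_j\Phi\;dd^cx_j+\frac{\sqrt{-1}}{2\pi}\sum_{j,l}\partial_j\partial_l\Phi\;\partial x_j\wedge\bar\partial x_l
\]
descends to a closed form $\Omega$ on $Y$. Both sums are semipositive. The first is positive on vectors that are not tangent to the fibers of $Y\to K/L$, and the second is positive on the fibers. So $\Omega$ is K\"ahler.

A moment map for $\Omega$ is $\sum_j\partial_j\Phi\cdot\mu_j$, where $\mu_j$ is the Fubini--Study moment map of $\mathbb P(E_j)$. Over the base point of $K/L$ it equals $\nabla\Phi$. Thus $Y$ is a convex multiplicity free space with invariants $\mathring P$ and $L_0$. By Theorem~\ref{thm:knop}, $(Y,\Omega)$ is symplectomorphic to the open subset $K\cdot\mu^{-1}(\mathring P)$ of $M$.

\medskip
\noindent\textbf{Step 3 (plurisubharmonic functions):}
For $j\in J$, choose $q_j\in P$ with $\langle q_j,\alpha_j^\vee\rangle\geq c$. Contract the points $p_i$, $p_i+cv_i$ and $q_j$ towards a point of $\mathring P$ by a factor $1-\varepsilon$, and replace $c$ by $(1-\varepsilon)c$. Since $\varepsilon>0$ is arbitrary, we may assume that all these points lie in $\mathring P$.

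Write $z_j=h_je_j+z_j'$ with $z_j'\perp e_j$. Then $\log|h_j|^2\leq x_j$, with equality for $j\notin J$. For $v\in\Z^m$, put $h^v=\prod_jh_j^{v_j}$, and write $v=v^+-v^-$ for its decomposition into positive and negative parts. Define on $\widehat Y$
\begin{align*}
\Psi_i&=\sum_{l=1}^m(p_i-cv_i^-)_l\log|h_l|^2+c\log\big|h^{v_i^+}-h^{v_i^-}\big|^2,&&1\leq i\leq r,\\
\Theta_j&=\langle q_j-c\varpi_j,x\rangle+c\log\|z_j'\|^2,&&j\in J.
\end{align*}
The $l$th coordinate of $p_i-cv_i^-$ is the smaller of the $l$th coordinates of $p_i$ and $p_i+cv_i$. So it is positive for $l\in J$. The $l$th coordinate of $q_j-c\varpi_j$ is non-negative for $l\in J$. For $l\notin J$, the function $x_l=\log|h_l|^2$ is pluriharmonic. It follows that all $\Psi_i$ and $\Theta_j$ are plurisubharmonic. They are continuous with values in $[-\infty,\infty)$, and smooth where they are finite.

Under $s\in S$, each of the functions $\Psi_i$, $\Theta_j$ and $\Phi(x)$ changes by $\sum_lp_l\log|s_l|^2$, where $p$ is any point of $P$. Therefore $\Psi_i-\Phi(x)$ and $\Theta_j-\Phi(x)$ descend to $\Omega$-plurisubharmonic functions on $Y$. Let $\psi$ be their maximum.

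\medskip
\noindent\textbf{Step 4 (behavior at infinity):}
The inequality $|A-A'|^2\leq4\max(|A|^2,|A'|^2)$ gives
\[
\Psi_i\leq\max\big(\langle p_i,x\rangle,\langle p_i+cv_i,x\rangle\big)+c\log4.
\]
Also $\Theta_j\leq\langle q_j,x\rangle$. All the points that appear here lie in $\mathring P$. By Step 2, $\psi$ tends to $-\infty$ at infinity in $Y$.

\medskip
\noindent\textbf{Step 5 (the pole):}
Let $y\in Y$ be the class of $(e_1,\dots,e_m)$. Near $y$ no $h_j$ vanishes, and
\[
\psi=c\log\Big(\sum_{i=1}^r|h^{v_i}-1|^2+\sum_{j\in J}\|z_j'/h_j\|^2\Big)+O(1).
\]
The maps $z_j'/h_j$ are affine charts of the spaces $\mathbb P(E_j)$, so together they embed a neighborhood of the base point of $K/L$. On the fiber of $Y$ through $y$, which is a complex torus of dimension $r$, the $h^{v_i}$ are $r$ linearly independent characters. Hence the holomorphic map with components $h^{v_i}-1$ and $z_j'/h_j$ vanishes at $y$ and is an immersion there. It follows that $\psi=c\log|w|^2+O(1)$ in a chart centered at $y$.

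Lemma~\ref{lem:glue} now gives $\GWidth(M,\omega)\geq\GWidth(Y,\Omega)\geq c$. \qed

\section{Main Results: Applications to Biran's conjecture}\label{sec:applications}

Let $M$ be a compact integral multiplicity free space of dimension $2n>0$.

\begin{corollary}\label{cor:span}
If the lattice points of level $N$ in $NP$ affinely span $NP$, then $\GWidth(M,\omega)\geq1/N$.
\end{corollary}

\begin{proof}
Choose affinely independent lattice points $\lambda_0,\dots,\lambda_r$ of level $N$ in $NP$. Condition (a) of Theorem~\ref{thm:ball} holds with $c=1/N$, $p_i=\lambda_0/N$ and $v_i=\lambda_i-\lambda_0$. A simple coroot that does not vanish on $P$ is non-zero on some $\lambda_i$, and its value there is a positive integer. So (b) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (2). Let $a$ be a vertex of $P$. It is rational by Lemma~\ref{lem:rational}, so Section~\ref{sec:cover} applies. The abelian group $\Gamma$ is the deck group of the connected covering
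\[
K'/H'^\circ\to K'/H'=\mu^{-1}(a).
\]
It is therefore a quotient of $H_1(\mu^{-1}(a);\Z)$, and is annihilated by $N$. By Lemma~\ref{lem:cover}(ii) and (iv), $N(a-\lambda_*)\in\Lambda$. Thus all vertices of $NP$ are lattice points of level $N$, and Corollary~\ref{cor:span} applies.

We turn to (1). If $r=0$, then $P=\{\lambda_*\}$ and Corollary~\ref{cor:span} gives the bound $1$. Suppose that $r\geq1$, and put
\[
c=\frac1{3n(n+1)\,r^{3/2}}.
\]
Condition (a) of Theorem~\ref{thm:ball} holds by Theorem~\ref{thm:width} and (P3). For (b), let $\lambda\in k\mathring P$ be as in Proposition~\ref{prop:interior}. If a simple coroot $\alpha^\vee$ does not vanish on $P$, then $\langle\lambda,\alpha^\vee\rangle$ is a positive integer. So $\langle\lambda/k,\alpha^\vee\rangle\geq1/(n+1)\geq c$. Hence $\GWidth(M,\omega)\geq c$. Since $r\leq n$ and $n+1\leq2n$, we have $c\geq\frac16n^{-7/2}$.
\end{proof}

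\begin{example}
Woodward's non-K\"ahler space \cite{Wo} is a symplectic cut of a regular coadjoint orbit of $\mathrm U(3)$, viewed as a $\mathrm U(2)$-space. One vertex of its polytope lies on the wall of the Weyl chamber, and the fiber over it is $S^3$. The fibers over the other vertices are points. So Biran's inequality \eqref{eq:biran} holds whenever the form is integral. The hypothesis of Theorem~\ref{thm:main}(2) is preserved under products. The same therefore holds for integral products of such spaces with toric manifolds and coadjoint orbits.
\end{example}

\begin{example}\label{ex:matrices}
Let $\mathrm U(m)\times\mathrm U(m)$ act on $\C P^{m^2-1}$, the projective space of $m\times m$ matrices, with lines of area $1$. In terms of normalized squared singular values,
\[
P=\Big\{t_1\geq\dots\geq t_m\geq0,\ \sum t_i=1\Big\},\qquad\Lambda=\Big\{v\in\Z^m\ \Big|\ \sum v_i=0\Big\}.
\]
The fiber over the vertex $(1/m,\dots,1/m)$ is $\mathrm{PU}(m)$, whose first homology is $\Z/m$. The function $t_m$ has range $[0,1/m]$ on $P$, so $\width(P)\leq1/m=(n+1)^{-1/2}$. Thus the bound of Theorem~\ref{thm:width} must decay at least like a power of $n$. Theorem~\ref{thm:ball} gives at most $1/m$ here, whereas the Gromov width is $1$.
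\end{example}

\end{document}
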